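# When are averaged ratios of characteristic polynomials determinants?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kieburg and Guhr gave a sufficient condition for averaged ratios of characteristic polynomials to be determinants of one-ratio averages. We show that their condition is also necessary. We then give a necessary and sufficient condition for real spectra with a random, possibly infinite, number of points. It shows that the identity forces the spectrum to be a determinantal process. This proves a conjecture of Bufetov and Lazag in its two-sided analytic form, while its literal one-sided wording turns out to be false. For self-adjoint kernels, the 2×2 identity implies all the others and is equivalent to a rank-one condition.

## 1. Known and new results

For a random function $\Psi$ put
$$\kappa(z,w)=\frac{\Psi(z)}{(z-w)\Psi(w)},\qquad Z_k(z;w)=\mathbb E\prod_{i=1}^k\frac{\Psi(z_i)}{\Psi(w_i)}.$$
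We study the identity
$$Z_k(z;w)\,\det\Big[\frac1{z_i-w_j}\Big]_{i,j=1}^k=\det\Big[\frac{Z_1(z_i,w_j)}{z_i-w_j}\Big]_{i,j=1}^k, \tag{D$_k$}$$
that is, $\mathbb E\det[\kappa(z_i,w_j)]=\det[\mathbb E\kappa(z_i,w_j)]$. We write (D) for "(D$_k$) for all $k$". Multiplying $\Psi$ by a deterministic function does not affect (D).

### Previous work

Fyodorov and Strahov [FS] proved (D) for unitarily invariant ensembles with factorizing weight. Kieburg and Guhr [KG, §4.1] proved it for
$$\Psi(z)=\frac{\prod_{i=1}^n(z-x_i)}{\prod_{j=1}^m(z-y_j)} \tag{1}$$
under normalized complex weights whose symmetrization is
$$B(x,y)\det[f_j(dx_i)]\,\det[g_j(dy_i)],\qquad B(x,y)=\frac{\Delta(x)\Delta(y)}{\prod_{i,j}(x_i-y_j)}. \tag{2}$$
Here $\Delta$ is the Vandermonde determinant. The case $m=0$, polynomial ensembles, is also treated in [ASW].

Borodin, Olshanski and Strahov [BOS] identified the formal version of (D) with *Giambelli compatibility*. They proved it for z-measures, and derived determinantal correlations from it in their examples.

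The most general result I know for infinite configurations is due to Bufetov and Lazag [BL, Theorem 1.2]. They prove (D) for number-rigid determinantal processes governed by an orthogonal projection with integrable kernel and $\int K(x,x)(1+x^2)^{-1}d\mu<\infty$. They conjecture that Giambelli compatibility forces a process to be determinantal [BL, Conjecture 1].

All of these theorems give sufficient conditions for (D).

### The Kieburg–Guhr condition is necessary

Let $n\ge m\ge0$ and $n\ge1$; the case $m>n$ follows by inverting $\Psi$. Let $\mathcal C\subset\mathbb C^n\times\mathbb C^m$ be the set of points with all coordinates distinct. Let $\mathbb P$ be a complex measure of mass one on $\mathcal C$, symmetric in $x$ and in $y$. Assume that:

- no fixed point of $\mathbb C$ is a coordinate $|\mathbb P|$-almost everywhere;
- for every $k$, the function $\int|\det[\kappa(z_i,w_j)]|\,d|\mathbb P|$ is locally integrable on $\mathbb C^{2k}$.

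**Theorem 1.** *The function (1) satisfies (D) for almost all arguments if and only if $\mathbb P$ has the form (2), with locally finite complex measures $f_i,g_j$ such that $1/(x-y)$ is locally $|f_i|\otimes|g_j|$-integrable.*

### The main theorem

Let $X$ be a random configuration on $\mathbb R$, with multiplicities allowed, and let $\gamma$ be any real random variable. Write
$$X(\phi)=\sum_{x\in X}\phi(x),\qquad s(x)=\frac{x}{1+x^2},\qquad r_w(x)=\frac1{w-x},\qquad \Omega=\mathbb C\setminus\mathbb R.$$
Suppose that $\Lambda=|\gamma|+\sum_{x\in X}(1+x^2)^{-1}$ is finite, and put
$$\Psi(z)=e^{\gamma z}\prod_{x\in X}\frac{x-z}{x-\mathrm i}\,e^{(z-\mathrm i)s(x)},\qquad G(w)=\frac{\Psi'(w)}{\Psi(w)}=\gamma+X(r_w+s). \tag{3}$$
Up to constant and deterministic factors, this covers characteristic polynomials of Hermitian matrices and the regularized products of [BL]. We consider (D) for arguments in $\Omega$. Our only assumption is
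$$\mathbb Ee^{t\Lambda}<\infty\quad\text{for all }t>0. \tag{M}$$
By Lemma 5, this says exactly that the averages in (D) converge absolutely.

A *cutoff sequence* consists of compactly supported Borel functions $0\le\chi_\ell\le1$ tending to $1$ locally uniformly. Covariances and cumulants are multilinear, while $\operatorname{Var}Y=\mathbb E|Y-\mathbb EY|^2$. The condition
$$\operatorname{Var}\big(\gamma+X(\chi_\ell s)\big)\to0 \tag{N}$$
says that $\Psi$ is the principal-value characteristic polynomial of $X$, up to a deterministic factor.

Correlation kernels $K$ on $L^2(\mathbb R,\mu)$, with $\mu$ σ-finite, are taken to be trace class on bounded sets, with $\int\phi(x)K(x,x)d\mu=\operatorname{tr}\phi K$. They need not be self-adjoint or bounded.

**Definition.** A kernel $K$ has *property (R)* if the following holds. There is a union $O=O_+\cup O_-$ of two open discs, one in each half-plane, and an extension of $K$ to $(\mathbb R\cup O)^2$, such that:

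- $K(z,\cdot)$ and $K(\cdot,z)$ lie in $L^2_{\rm loc}(\mu)$ for $z\in O$;
- $K(z,w)-1/(z-w)$ is holomorphic on $O^2$;
- for $w\in O$ and $a,b\in(\mathbb R\cup O)\setminus\{w\}$,

$$\lim_\ell\int K(a,y)\frac{\chi_\ell(y)}{w-y}K(y,b)\,d\mu(y)=K(a,w)K(w,b)+K(a,b)\Big(\frac1{w-a}-\frac{\mathbf 1_{b\in O}}{w-b}\Big). \tag{R}$$

The limit is taken in local trace norm when $a,b$ are both real variables, and in $L^2_{\rm loc}$ when one is. For $a=b\in O$ the right side is defined by continuity.

**Theorem 2.** *Assume (M). Then (D) holds if and only if, after dividing $\Psi$ by a deterministic function of the form (3), there is a cutoff sequence such that (N) holds and $X$ is determinantal with a kernel having property (R).*

**Corollary 3.** *If $X$ is a simple point process and (3) satisfies (D) on $\Omega$ with absolutely convergent averages, then $X$ is determinantal.*

This is the conjecture of [BL] with Giambelli compatibility read as the identity of their Theorem 1.2, on both half-planes. Their literal wording involves only one half-plane, and Section 5 gives a counterexample to it.

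For bounded kernels, (R) follows from a rank condition.

**Theorem 4.** *Let $X$ be determinantal with $\mathbb E\sum_{x\in X}(1+x^2)^{-1}<\infty$. Suppose its kernel $K$ is a bounded operator and that $r_{\mathrm i}K$ and $Kr_{\mathrm i}$ are Hilbert–Schmidt; this is automatic for self-adjoint $K$. Then $\gamma=-\lim\,(X(\chi_\ell s)-\mathbb EX(\chi_\ell s))$ exists in $L^2$, independently of the cutoffs, and (M) and (N) hold. Put $H_w=(1-K)r_wK$.*

*(a) If $\operatorname{rank}H_w\le1$ for all $w\in\Omega$, then (D) holds.*

*(b) If $K$ is self-adjoint, then (D$_2$), (D) and this rank condition are equivalent.*

*(c) If $K$ is an orthogonal projection, then (D) holds if and only if $K$ is integrable, meaning that $(x-y)K(x,y)$ has rank at most two.*

Part (a) extends the theorem of [BL] to kernels that need not be self-adjoint or projections, with no rigidity hypothesis. Part (c) supplies its converse. Poles and complex weights are treated only in Theorem 1.

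**Sources of ideas.** Recovering correlations from jumps across the axis follows [BOS]. Cyclic cumulant formulas appear in [BE], and their formal equivalence with KP integrability is known [ABDKS]; Lemma 7 is an analytic version. Identities of type (R) were used for Christoffel–Darboux kernels in [YZZ]. Equation (7) is a form of the differential Fay identity. Related rank-one and division conditions appear in [KaG] and [BR].

## 2. Cumulants

**Lemma 5.** *(M) holds if and only if all $Z_k$ converge absolutely on $\Omega^{2k}$. In that case $Z_k$ is holomorphic on $\mathbb C^k\times\Omega^k$.*

*Proof.* Estimating each factor gives $|\Psi(z)/\Psi(w)|\le e^{c\Lambda}$, locally uniformly on $\mathbb C\times\Omega$. This gives convergence and holomorphy under (M). Conversely, with $\Sigma=\sum(1+x^2)^{-1}$,
$$\log\Big|\frac{\Psi(2\mathrm i)}{\Psi(\mathrm i)}\Big|\ge\Sigma\log2,\qquad \log\Big|\frac{\Psi(1+\mathrm i)}{\Psi(\mathrm i)}\Big|=\gamma+O(\Sigma).$$
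All integer powers of these two ratios are integrable, which gives (M). ∎

Assume (M) in Sections 2 and 3. Since $|r_w+s|\le c/(1+x^2)$, dominated convergence shows that (N) implies
$$\operatorname{Var}\big(X(\chi_\ell r_w)-G(w)\big)\to0\qquad(w\in\Omega). \tag{4}$$

A *test function* on $\mathbb R$ is a bounded Borel function with bounded support. Take $n\ge2$, $0\le m\le n$, test functions $\phi_1,\dots,\phi_m$, and distinct nonreal points $x_{m+1},\dots,x_n$. Consider the formula
$$\begin{aligned}&\operatorname{cum}\big(X(\phi_1),\dots,X(\phi_m),G(x_{m+1}),\dots,G(x_n)\big)\\&\qquad=(-1)^{n-1}\sum_\sigma\int\prod_{i=1}^nK_{i,\sigma(i)}\prod_{i\le m}\phi_i(x_i)\,d\mu(x_i)-\frac{\mathbf 1_{n=2,\,m=0}}{(x_1-x_2)^2}.\end{aligned} \tag{C$_{n,m}$}$$
Here $\sigma$ runs over $n$-cycles, and
$$K_{ij}=K(x_i,x_j)-\mathbf 1_{i<j\le m}\,\delta(x_i,x_j),$$
where $\delta$ is the kernel of the identity operator. The next two lemmas interpret the extreme cases $m=n$ and $m=0$. Theorem 2 is proved by moving between them one step at a time.

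**Lemma 6.** *$X$ is determinantal with kernel $K$ if and only if $\mathbb EX(\phi)=\operatorname{tr}\phi K$ for all test functions and (C$_{n,n}$) holds for all $n\ge2$.*

*Proof.* Being determinantal means that the $p$-th factorial cumulant measure has density $(-1)^{p-1}\sum_{p\text{-cycles}}\prod K$ for every $p$. An ordinary cumulant is the sum, over set partitions, of factorial cumulant measures integrated against the products of the $\phi_i$ over the blocks. This relation is triangular, hence invertible.

Now expand the δ's in (C$_{n,n}$). Each cyclically ordered partition into $p$ blocks occurs exactly once, by listing every block in increasing order. Its sign is $(-1)^{n-1}(-1)^{n-p}=(-1)^{p-1}$, as required. ∎

**Lemma 7.** *(i) With $K=\mathbb E\kappa$, (D$_n$) implies (C$_{n,0}$).*

*(ii) Let $K(z,w)-1/(z-w)$ be any holomorphic function on $O^2$. If (C$_{n,0}$) holds on $O$ for all $n\ge2$, then (D) holds.*

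*Proof.* Put
$$\tau_k=\det[K(z_i,w_j)]\big/\det[1/(z_i-w_j)].$$
This is holomorphic on $O^{2k}$: after clearing poles, the numerator is divisible by $\Delta(z)\Delta(w)$. Both $\tau_k$ and $Z_k$ are symmetric in the $z$'s and in the $w$'s. Both have the *cancellation property*: when some $z_i$ equals some $w_j$, those two variables can be deleted.

Take distinct $w_i$, set $z_i=w_i+h_i$, and compute modulo all $h_i^2$. Let $K^\circ$ be the matrix $[K(w_i,w_j)]$, with the regular part of $K$ on the diagonal. Cauchy's determinant formula gives
$$\log\tau_k\equiv\operatorname{tr}\log\big(1+\operatorname{diag}(h)K^\circ\big)-\sum_{i<j}\frac{h_ih_j}{(w_i-w_j)^2}.$$
On the other hand,
$$\log Z_k\equiv\sum_{S\ne\emptyset}\operatorname{cum}\big(G(w_i):i\in S\big)\prod_{i\in S}h_i.$$
Comparing coefficients proves (i).

For (ii), replace $K$ by $g(z)K(z,w)/g(w)$, with $g$ holomorphic and zero-free on $O$, chosen so that the regular part on the diagonal equals $\mathbb EG$. Cyclic products do not change. Hence $F_k=Z_k-\tau_k$ contains no square-free monomial in $h$. By continuity this remains true when some $w_i$ coincide.

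Suppose that some $F_k$ has a nonzero Taylor term in $h$. Let $d\ge1$ be the least degree of such a term, over all $k$ and all base points $w$, and let $P_k(w;h)$ be the part of degree $d$. Split $h_i=t_{i1}+\dots+t_{id}$. By cancellation, we may replace the pair $(w_i+h_i,w_i)$ by $d$ consecutive pairs with increments $t_{ij}$. The terms of degree $d$ give
$$P_k\Big(w;\ \sum_jt_{1j},\dots,\sum_jt_{kj}\Big)=P_{kd}(\tilde w;t),$$
where $\tilde w$ repeats each $w_i$ exactly $d$ times. If $P_k(w;\cdot)\neq0$, the left side contains a square-free monomial in $t$. The right side contains none, a contradiction. Therefore $Z_k=\tau_k$ whenever $z_i$ and $w_i$ lie in the same disc for each $i$.

It remains to replace $K$ by $\mathcal K=\mathbb E\kappa$. The case $k=1$ gives $K=\mathcal K$ on $O_+^2\cup O_-^2$. For $z_1,w_1\in O_+$ and $z_2,w_2\in O_-$, the case $k=2$ says that $(z_1-w_2)(z_2-w_1)K(z_1,w_2)K(z_2,w_1)$ equals
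$$Q=Z_2+\frac{(z_1-w_2)(z_2-w_1)}{(z_1-w_1)(z_2-w_2)}\big[Z_1(z_1,w_1)Z_1(z_2,w_2)-Z_2\big].$$
The function $Q$ is entire in $z_1,z_2$. On an open set it is a function of $\alpha=(z_1,w_2)$ times a function of $\beta=(z_2,w_1)$. By analytic continuation,
$$Q(\alpha,\beta)Q(\alpha_0,\beta_0)=Q(\alpha,\beta_0)Q(\alpha_0,\beta)$$
throughout. Taking $\alpha_0=(w_2,w_2)$ and $\beta_0=(w_1,w_1)$ gives $Q=Z_1(z_1,w_2)Z_1(z_2,w_1)$. Thus
$$K(z_1,w_2)K(z_2,w_1)=\mathcal K(z_1,w_2)\mathcal K(z_2,w_1).$$

When $z_i,w_i$ share a disc for each $i$, every term of $\det[K(z_i,w_j)]$ has equally many factors from $O_+\times O_-$ and from $O_-\times O_+$. So $\det K=\det\mathcal K$, and (D$_k$) holds there. The discs containing the $w_i$ are arbitrary, so analytic continuation gives (D$_k$) on $\mathbb C^k\times\Omega^k$. ∎

Since $G(\bar w)=\overline{G(w)}$ and $Z_1(w,\bar w)=\overline{Z_1(\bar w,w)}$, part (i) shows that (D$_2$) implies
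$$4(\operatorname{Im}w)^2\operatorname{Var}G(w)=1-|Z_1(\bar w,w)|^2. \tag{5}$$

## 3. Proof of Theorem 2

### Sufficiency

By Lemmas 6 and 7, it suffices to derive (C$_{n,m-1}$) from (C$_{n,m}$). Let $w\in O$ differ from $x_{m+1},\dots,x_n$, and take $\phi_m=\chi_\ell r_w$. The left side has the required limit by (4), because the other arguments have all moments.

On the right, let $i\to m\to j$ be part of the cycle. The factor $K_{mj}$ contains no δ. The factor $K_{im}$ contains one exactly when $x_i$ is real. By (R), the integral over $x_m$ tends to
$$K(x_i,w)K(w,x_j)+K(x_i,x_j)(\theta_i-\theta_j),\qquad \theta_i=\frac{\mathbf 1_{i>m}}{w-x_i}.$$
The remaining integrations are traces or pairings against fixed bounded operators and $L^2$ vectors on a bounded set. So the convergence in (R) allows us to pass to the limit. The first terms give the cyclic sum in (C$_{n,m-1}$).

Suppose $n\ge3$. The second term equals $K_{ij}(\theta_i-\theta_j)$, since $\theta_i=\theta_j=0$ whenever $K_{ij}$ contains a δ. Fix a cycle on the labels other than $m$, and sum over the edges $i\to j$ into which $m$ can be inserted. The result is a multiple of $\sum_{i\to j}(\theta_i-\theta_j)=0$.

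If $n=m=2$, the second term vanishes. If $n=2$ and $m=1$, its value by continuity is $(w-x_2)^{-2}$, which supplies the last term of (C$_{2,0}$). ∎

### Necessity

**Step 1: normalization.** For $p\in\mathbb R$, let $X_0(\{p\})$ be the essential infimum of $X(\{p\})$. Since $X$ has locally finite intensity, $X_0$ is locally finite, and $X_0\le X$ almost surely. Divide $\Psi$ by the product over $X_0$. Now $\mathbb P(\Psi(p)\ne0)>0$ for every real $p$. Put $K(z,w)=\mathbb E\kappa(z,w)$ on $\mathbb C\times\Omega$. We claim:
$$\text{for every }p\in\mathbb R\text{ there is }u\in\Omega\text{ with }K(p,u)\ne0. \tag{6}$$
Otherwise (D$_2$) gives $Z_2(p,z;u,\bar u)=0$. Letting $z\to p$ gives $\mathbb E|\Psi(p)/\Psi(u)|^2=0$, a contradiction.

Take
$$\chi_\ell(x)=\frac{\ell^2-1}{\ell^2+x^2}\,\mathbf 1_{|x|\le\ell^3}.$$
Then $|\operatorname{Re}G(\mathrm i\ell)-\gamma-X(\chi_\ell s)|\le\Lambda/\ell$. Also $\operatorname{Var}G(\mathrm i\ell)\le1/(4\ell^2)$ by (5). This proves (N).

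**Step 2: the reference measure.** Call a random variable *tame* if it is bounded by $ce^{c\Lambda}$ for some constant $c$. Put
$$W=\sum_{j\ge1}\frac{2^{-j}e^{j\Lambda}}{\mathbb Ee^{(j+1)\Lambda}},\qquad \mu(dy)=\mathbb E[W\,X(dy)].$$
Let $I$ denote a bounded open interval. Since $X(I)\le c\Lambda$, the measure $\mu$ is locally finite. If $A$ is tame and $\phi$ is supported in $I$, then $|X(\phi)|^2\le X(I)X(|\phi|^2)$ gives
$$\|A\,X(\phi)\|_{L^2(\mathbb P)}\le c'\|\phi\|_{L^2(\mu)}. \tag{T}$$
The constant depends only on $I$ and on the bound for $A$.

Say that $F(w)$ has *jump* $\nu$ if, for every $I$, the function $F(w)-\int_I\nu(dy)/(w-y)$ extends holomorphically across $I$. The jump is unique by Stieltjes inversion, and it can be determined locally. Multiplying $F$ by a function holomorphic near the axis multiplies the jump by that function.

The function $G(w)-X(\mathbf 1_Ir_w)$ is holomorphic on $\Omega\cup I$ and locally bounded there by $c\Lambda$. Hence, for tame $A$, the function $\mathbb E[A\,G(w)]$ has jump $\mathbb E[A\,X(dy)]$. By (T), this jump has a density in $L^2_{\rm loc}(\mu)$.

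**Step 3: the kernel.** The function $\kappa(z,u)-\mathbb E\kappa(z,u)$ is entire in $z$ and locally uniformly tame. Put
$$V_Y(z,u)=-\operatorname{Cov}(\kappa(z,u),Y).$$
Apply (D$_2$) to the pairs $(z,u)$ and $(w+h,w)$. The constant term in $h$ is
$$V_{G(w)}(z,u)=K(z,w)K(w,u)+K(z,u)\big(r_w(z)-r_w(u)\big). \tag{7}$$
Equivalently,
$$K(z,w)-\frac1{z-w}=\frac1{K(w,u)}\Big[V_{G(w)}(z,u)+\frac{Z_1(z,u)-Z_1(w,u)}{(z-w)(w-u)}\Big].$$

Near any real $p$, choose $u$ as in (6). Then $1/K(w,u)$ and the last fraction are holomorphic for $w$ near $p$. By Step 2, the left side has a jump $K(z,y)\mu(dy)$, where $z\mapsto K(z,\cdot)$ is entire with values in $L^2_{\rm loc}(\mu)$. The local definitions agree by uniqueness of jumps. Thus
$$K(z,w)=\frac1{z-w}+\int_I\frac{K(z,y)}{w-y}\,d\mu(y)+U_I(z,w), \tag{8}$$
with $U_I$ holomorphic on $\mathbb C\times(\Omega\cup I)$. Summing the Taylor series in $z$ gives a version of $K(z,y)$ that is entire for each $y$ and satisfies $\sup_{|z|\le T}|K(z,\cdot)|\in L^2_{\rm loc}(\mu)$ for all $T$.

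Let $F$ be any kernel with these properties, and let $\Gamma$ be a circle around $\bar I$. Cauchy's formula
$$F(a,b)=\frac1{2\pi\mathrm i}\oint_\Gamma\frac{F(\zeta,b)}{\zeta-a}\,d\zeta$$
expresses $F$ as an integral of rank-one operators. So its local traces are given by its diagonal values, and
$$\|\mathbf 1_IF\mathbf 1_I\|_{\rm tr}\le c\sup_{\zeta\in\Gamma}\|F(\zeta,\cdot)\|_{L^2(I,\mu)}. \tag{9}$$
In particular, $K$ is locally trace class.

**Step 4: $X$ is determinantal.** The regular part of $K$ at $z=w$ is $\mathbb EG(w)$. Taking its jump in (8) gives $\mathbb EX(dy)=K(y,y)\mu(dy)$.

Lemma 7 gives (C$_{n,0}$). Assume (C$_{n,m-1}$) and take the jump in $w=x_m$. On the left, $G(w)$ becomes $X(dy)$. On the right, the term $(x_1-x_2)^{-2}$ has no jump, and otherwise $w$ occurs only in products $K(x_i,w)K(w,x_j)$. The second factor is holomorphic near the axis. By (8), the first has jump
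$$K(x_i,y)\mu(dy)-\mathbf 1_{i<m}\,\delta_{x_i}(dy).$$
This is exactly (C$_{n,m}$).

To justify taking the jump under the earlier integrations, expand their δ's. Each real integration variable then occurs exactly once as a second argument of $K$, so the bound on $\sup_z|K(z,\cdot)|$ allows Fubini's theorem.

By induction and Lemma 6, $X$ is determinantal with kernel $K$.

**Step 5: (R) for nonreal $b$.** Take the jump of (7) in $w$. First for nonreal $z$, and then for all $z$ by continuity, we get
$$V_{X(\phi)}(z,u)=\int K(z,y)\phi(y)K(y,u)\,d\mu(y). \tag{10}$$
Let $Y_\ell=X(\chi_\ell r_w)-G(w)$. By (4), $V_{Y_\ell}\to0$ locally uniformly on $\mathbb C\times\Omega$. Together with (7) and (10), this is (R) for nonreal $b$.

**Step 6: (R) for real $b$.** For $w'$ near $w$, put
$$\mathbb E'A=\frac{\mathbb E[A\,\Psi(w')/\Psi(w)]}{Z_1(w',w)},\qquad q(z)=\frac{z-w'}{z-w}.$$
Taking Schur complements in (D$_{k+1}$) gives
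$$\mathbb E'\det\Big[\frac{q(z_i)}{q(u_j)}\kappa(z_i,u_j)\Big]=\det\Big[K(z_i,u_j)-\frac{K(z_i,w)K(w',u_j)}{K(w',w)}\Big].$$
The cases $k=1,2$ show that $\mathbb E'$ satisfies (D$_2$), and hence (7). Write (7) for $\mathbb E'$ with $v$ in place of $w$, and differentiate at $w'=w$. With $Y=G(w)$ we obtain
$$\begin{aligned}\operatorname{cum}\big(\kappa(z,u),G(v),Y\big)={}&V_Y(z,v)K(v,u)+K(z,v)V_Y(v,u)\\&+V_Y(z,u)\big(r_v(z)-r_v(u)\big).\end{aligned} \tag{11}$$
Taking the jump in $w$ shows that (11) also holds for $Y=X(\phi)$, and therefore for $Y=Y_\ell$.

By (7), (8) and (10), the function $V_Y(z,\cdot)$ has a jump $J_Y(z,b)\mu(db)$, where
$$\begin{aligned}J_{X(\phi)}(z,b)&=\int K(z,y)\phi(y)K(y,b)\,d\mu(y)-K(z,b)\phi(b),\\ J_{G(w)}(z,b)&=K(z,w)K(w,b)+K(z,b)\big(r_w(z)-r_w(b)\big).\end{aligned}$$
Both expressions are entire in $z$. The jump of (11) in $v$ gives, for test functions $\psi$,
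$$\operatorname{cum}\big(\kappa(z,u),X(\psi),Y\big)=\int\psi(b)\big[J_Y(z,b)K(b,u)+K(z,b)V_Y(b,u)\big]d\mu(b).$$
For $\psi$ supported in $I$, (T) bounds the left side by $c\|\psi\|_{L^2(\mu)}(\operatorname{Var}Y)^{1/2}$, locally uniformly in $z$. Also $|V_Y(b,u)|\le c(\operatorname{Var}Y)^{1/2}$ on $I$. Choosing $u$ locally by (6), we conclude that $J_{Y_\ell}(z,\cdot)\to0$ in $L^2_{\rm loc}(\mu)$, locally uniformly in $z\in\mathbb C$.

The difference between the two sides of (R), before the limit, is
$$J_{Y_\ell}(a,b)-K(a,b)r_w(b)\big(1-\chi_\ell(b)\big).$$
It tends to zero in the same sense, and hence in local trace norm by (9). ∎

## 4. Proof of Theorem 4

We use the standard facts that $\mathbb E\prod_{x\in X}(1+\eta(x))=\det(1+\eta K\mathbf 1_I)$ for $\eta$ supported in $I$, and that a self-adjoint correlation kernel satisfies $0\le K\le1$ [So].

Put $d\lambda(x)=\big(K(x,x)+\|K(x,\cdot)\|^2_{L^2(\mu)}\big)d\mu(x)$. By hypothesis, $\int(1+x^2)^{-1}d\lambda<\infty$. For real test functions $\phi$,
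$$\operatorname{Var}X(\phi)\le\int\phi^2d\lambda,\qquad \mathbb Ee^{X(\phi)-\mathbb EX(\phi)}\le\exp\Big(c(\|\phi\|_\infty)\int\phi^2d\lambda\Big).$$
The second bound follows from $|\det(1+A)|\le\exp(\operatorname{Re}\operatorname{tr}A+\frac12\|A\|_{\rm HS}^2)$. The first bound gives the existence of $\gamma$ and (N). The second, with Fatou's lemma, gives (M).

**(a)** Because $\mathbf 1_IK$ and $K\mathbf 1_I$ are Hilbert–Schmidt, $K\chi_\ell r_wK\to Kr_wK$ in local trace norm. In particular, $\operatorname{Cov}(X(\phi),G(w))=\operatorname{tr}\phi H_w$ for test functions $\phi$. If $H_w$ vanishes on a half-plane, then $G$ is deterministic by (4), and (D) is trivial.

Otherwise choose, in each half-plane, a disc, a vector $f$ and a bounded functional $g$ with $g(H_wf)\ne0$ on that disc. There $H_w=(H_wf)(gH_w)/g(H_wf)$. So on $O$ we can write $H_w=-b_wc_w$, with nonzero vectors $b_w$ and functionals $c_w$ depending holomorphically on $w$. That is,
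$$Kr_wK=b_wc_w+r_wK. \tag{12}$$

The identities $(1-K)r_zr_wK=H_zr_wK+(1-K)r_zH_w$ and $r_zr_w=(r_z-r_w)/(w-z)$ give
$$b_z\Big[c_zr_wK-\frac{c_z}{w-z}\Big]=\Big[(K-1)r_zb_w-\frac{b_w}{w-z}\Big]c_w.$$
Both sides are therefore a scalar multiple of $b_zc_w$. Call this scalar $K(z,w)$. Then
$$c_zr_wK=K(z,w)c_w+\frac{c_z}{w-z},\qquad Kr_zb_w=K(z,w)b_z+r_zb_w-\frac{b_w}{z-w}. \tag{13}$$
The first equation shows that $(z-w)K(z,w)$ is holomorphic on $O^2$ and equals $1$ on the diagonal.

By (12), $(c_zr_wb_u)c_u=(c_zr_wK)r_uK-c_zr_wr_uK$. Substitute the first equation of (13) and the resolvent identity. The terms in $c_z$ and $c_w$ cancel, leaving
$$c_zr_wb_u=K(z,w)K(w,u)+K(z,u)\Big(\frac1{w-z}-\frac1{w-u}\Big). \tag{14}$$
Set $K(\cdot,w)=b_w$, and let $K(w,\cdot)$ be the kernel of $c_w$. Then (12)–(14) are the four cases of (R), and Theorem 2 gives (D).

**(b)** It remains to derive the rank condition from (D$_2$). Let $S=K^{1/2}$, $\eta=(\bar w-w)r_w$ and $\eta_T=\eta\mathbf 1_{[-T,T]}$. Since $|1+\eta_T|=1$,
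$$(1+S\eta_TS)^*(1+S\eta_TS)=1-Q_T,\qquad Q_T=S\bar\eta_T(1-K)\eta_TS.$$
Thus $0\le Q_T\le1$, and
$$\Big|\mathbb E\prod_{x\in X}(1+\eta_T(x))\Big|^2=\det(1-Q_T),\qquad \operatorname{Var}X(\eta_T)=\operatorname{tr}Q_T.$$
As $T\to\infty$, $Q_T$ tends to $Q=S\bar\eta(1-K)\eta S$ in trace norm. By (3) and (N), the product, multiplied by a deterministic phase, tends in probability to $\Psi(\bar w)/\Psi(w)$. Hence
$$|Z_1(\bar w,w)|^2=\det(1-Q),\qquad 4(\operatorname{Im}w)^2\operatorname{Var}G(w)=\operatorname{tr}Q.$$

Equation (5) now says that $\det(1-Q)=1-\operatorname{tr}Q$. The eigenvalues $1\ge q_1\ge q_2\ge\dots\ge0$ of $Q$ satisfy
$$\prod_j(1-q_j)\ge1-\sum_jq_j+q_1q_2.$$
So $q_2=0$. Thus $(1-K)^{1/2}r_wS$ has rank at most one, and so does $H_w$.

**(c)** The commutator $[r_w,K]=H_w-H_{\bar w}^*$ has kernel $r_w(x)(x-y)K(x,y)r_w(y)$. It is block off-diagonal with respect to $K$, so its rank is $\operatorname{rank}H_w+\operatorname{rank}H_{\bar w}$. Also
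$$\|H_w\|^2_{\rm HS}=\operatorname{Var}G(w)=\|H_{\bar w}\|_{\rm HS}^2,$$
so the two ranks vanish together. Their sum is therefore at most two exactly when each is at most one. Now apply (b). ∎

**Example.** Dyson's Brownian motion started from $\mathbb Z$ is an infinite analogue of the Gaussian ensemble in an external field. By [KT], at time $t>0$ it is determinantal with kernel
$$K(x,y)=\sum_{j\in\mathbb Z}\Big(\frac1{2\pi}\int_{-\pi}^{\pi}e^{\mathrm i\xi(x-j)+t\xi^2/2}\,d\xi\Big)\frac{e^{-(y-j)^2/2t}}{\sqrt{2\pi t}}.$$
By the sampling theorem, $K$ is a bounded idempotent onto the Paley–Wiener space of type $\pi$. It is not self-adjoint, since the range of $K^*$ contains Gaussians. Its rows and columns have uniformly bounded $L^2$ norms. If $f$ is in its range and $f(w)=0$, then $r_wf$ is also in its range. So $\operatorname{rank}H_w\le1$, and (D) holds.

## 5. The Bufetov–Lazag conjecture

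*Proof of Corollary 3.* By Lemma 5 and Theorem 2, $X-X_0$ is determinantal. Since $X$ is simple, $X-X_0$ almost surely avoids the points of $X_0$, so the measure $\mu$ of Step 2 does not charge them. Add a unit atom to $\mu$ at each such point, and take the direct sum of $K$ with the identity on these atoms. ∎

The wording in [BL] assumes only that the Giambelli formula for Schur functions survives averaging under the specialization
$$p_k\mapsto\sum_{x\in X}(x+\mathrm iR)^{-k}-\mathbb E\sum_{x\in X}(x+\mathrm iR)^{-k},\qquad R>0.$$
This encodes the Taylor expansion of (D) at $-\mathrm iR$. It is not sufficient, even if assumed for all $R>0$.

Let $X=\{\xi,\xi+1\}$ with $\xi$ standard Cauchy. The image of any symmetric function is a bounded holomorphic function $F(\xi)$ on $\operatorname{Im}\xi>-R/2$. The Poisson formula gives $\mathbb EF(\xi)=F(\mathrm i)$. Averaging is thus a ring homomorphism, and it preserves the Giambelli formula.

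However, the first correlation measure $\rho_1$ is absolutely continuous, while $\rho_2$ is concentrated on $|x-y|=1$. Every determinantal process has $\rho_2\ll\rho_1\otimes\rho_1$. So $X$ is not determinantal.

## 6. Proof of Theorem 1

**Sufficiency** is the argument of [KG]. Restrict all $f_i,g_j$ to a large disc and renormalize. Up to sign, $B(x,y)\det[\kappa(z_i,w_j)]$ is a Cauchy–Vandermonde determinant. For almost all $z,w$, its rows and columns can be integrated, and a Schur complement gives (D$_k$). Now let the radius tend to infinity and use dominated convergence.

**Necessity.** Write (1) as $\Psi=P/Q$, and put
$$A(z,w)=\kappa(z,w)-\frac1{z-w}=\frac1{Q(z)P(w)}\cdot\frac{P(z)Q(w)-P(w)Q(z)}{z-w}.$$
As in [BOS], expanding in minors turns (D) into
$$\mathbb E\det[A(z_i,w_j)]=\det[\mathbb EA(z_i,w_j)]. \tag{15}$$
The same expansion transfers the local integrability assumption to $A$. This justifies the uses of Fubini's theorem below.

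The last factor of $A$ is the Bézoutian of $P$ and $Q$. It has degree less than $n$ in each variable, and its coefficient determinant is $\pm\prod(x_i-y_j)$. Hence the left side of (15) vanishes for $k=n+1$. So $\mathbb EA$, as a bilinear form on $C_c^\infty(\mathbb C)$, has rank at most $n$. Write it as $\sum_{j=1}^na_j\otimes b_j$.

For $k=n$, the Cauchy–Vandermonde formula gives
$$\det[A(z_i,w_j)]=\pm\frac1{B(x,y)}\det\Big[1,z_i,\dots,z_i^{n-m-1},\ \frac1{z_i-y_j}\Big]\det\Big[\frac1{w_i-x_j}\Big].$$
Take $\phi_1,\dots,\phi_n,\psi_1,\dots,\psi_m\in C_c^\infty(\mathbb C)$, and integrate (15) with $k=n$ as follows:

- in $w_i$, against $-\bar\partial\phi_i/\pi$;
- in the last $m$ variables $z$, against the functions $-\bar\partial\psi_i/\pi$;
- in the first $n-m$ variables $z$, against fixed functions in $C_c^\infty(\mathbb C)$ dual to $1,z,\dots,z^{n-m-1}$.

On the left we use $\bar\partial(1/z)=\pi\delta_0$. The right side is an $a$-determinant times a $b$-determinant. The former has $n-m$ fixed rows, so column operations reduce it to size $m$. We obtain linear functionals $f_j,g_j$ with
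$$\int\frac{\det[\phi_i(x_j)]\det[\psi_i(y_j)]}{B(x,y)}\,d\mathbb P=\det[f_j(\phi_i)]\,\det[g_j(\psi_i)]. \tag{16}$$

We show that these functionals are measures. Fix $p\in\mathbb C$. Choose a point of the support of $\mathbb P$ in $\mathcal C$ with no coordinate equal to $p$. Take small discs with disjoint closures around its coordinates and around $p$, and call the last one $U$. Since $\mathbb P/B$ is nonzero on the product of the coordinate discs, we can choose $\phi_i,\psi_j$ supported in the corresponding discs so that (16) is nonzero. After invertible linear changes of the $f$'s and of the $g$'s, we may assume $f_j(\phi_i)=\delta_{ij}$ and $g_j(\psi_i)=\delta_{ij}$. This changes the right side of (16) only by a nonzero constant.

Replace $\phi_i$ by an arbitrary $\phi\in C_c^\infty(U)$. The right side of (16) becomes a fixed nonzero multiple of $f_i(\phi)$. On the left, $1/B$ is bounded on the relevant supports. So $f_i$ is a finite measure on $U$. The same argument applies to $g_j$.

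Replace both $\phi_i$ and $\psi_j$ by functions supported in $U$. Now $1/B$ is $x_i-y_j$ times a bounded function. So on $U^2$ the measure $f_i\otimes g_j$ is $x-y$ times a finite measure, which is the required local integrability.

Since $p$ was arbitrary, the original $f_i,g_j$ have these properties everywhere. Finally, (16) for functions with disjoint supports gives
$$n!\,m!\;\mathbb P/B=\det[f_j(dx_i)]\det[g_j(dy_i)]\quad\text{on }\mathcal C.$$
Absorbing the constant into $f_1$ gives (2). ∎
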